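\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BAut}{\operatorname{BAut}}
\newcommand{\SBAut}{\operatorname{SBAut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\col}{\operatorname{col}}
\def\id{\mathrm{id}}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Automorphisms of free products of\\ finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field. De Seguins Pazzis proved that every automorphism of a free product of two $2$-dimensional $\F$-algebras permutes the factors up to an inner automorphism, and asked what happens for other finite-dimensional algebras.

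We determine all the finite families of finite-dimensional algebras for which this conclusion holds: there must be two factors, each a direct product of division algebras and of at most one copy of the dual numbers. For two arbitrary finite-dimensional factors, we show that the inner automorphisms still have a natural semi-direct factor, and that computing it in general includes the automorphism problem for free algebras of every finite rank. For three factors or more, we decide when the inner automorphisms, those that permute the factors and the partial conjugations generate the automorphism group.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction for lay readers: Changing the rules}

Consider real linear combinations of words in two letters $a$ and $b$, multiplied by concatenation, and discard every word that contains $aa$ or $bb$. The substitution of $a+aba$ for $a$ respects these rules, but no substitution can undo it.

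Now allow $aa$, and discard the words that contain $aaa$ or $bb$. The substitution
$$a\longmapsto a+aabaa,\qquad b\longmapsto b$$
respects the new rules. It leaves $aa$ unchanged, so it is undone by $a\mapsto a-aabaa$. We shall see that it cannot be obtained from a conjugation and from separate changes of variable in $a$ and in $b$. On the other hand, no such extra symmetry exists if the rule $aaa=0$ is replaced with $aaa=aa$ or with $aaa=1$. This article explains which rules produce extra symmetries.

\subsection{Free products of finite-dimensional algebras}

Let $\F$ be any field. Algebras are associative and unital, subalgebras contain $1$, and unadorned tensor products are over $\F$. We fix $n\geq 2$ and finite-dimensional algebras $\calA_1,\dots,\calA_n$, all \textbf{nontrivial}, i.e., of dimension at least $2$. We study their free product
$$\Pi:=\calA_1*\cdots*\calA_n.$$
Following \cite{dSP}, we call the $\calA_i$ the \textbf{basic subalgebras}, and their units the \textbf{basic units}. An automorphism of $\Pi$ is \textbf{basic} if it permutes the basic subalgebras. We write $\BAut(\Pi)$ and $\Inn(\Pi)$ for the groups of basic and of inner automorphisms.

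For $n=2$ and $\dim\calA_1=\dim\calA_2=2$, the algebra $\Pi$ is a free Hamilton algebra. The main result of de Seguins Pazzis \cite{dSP}, his Automorphisms Theorem, states that in this case
\begin{equation}\label{eq:AT}
\Aut(\Pi)=\Inn(\Pi)\rtimes\BAut(\Pi).
\end{equation}
He names the search for analogues for other finite-dimensional factors as the main problem left open. His proofs use the fact that $\Pi$ has rank $4$ over its center, and he shows that the center is trivial for every other pair of factors.

The other relevant works concern units. Cohn \cite{Cohn2} determined the units of a free product of division algebras. When zero divisors are allowed, Bergman \cite{Bergman} found generators of the group of units, and Gerasimov \cite{Gerasimov} described this group as an amalgamated product. As noted in \cite{dSP}, Cohn's methods can handle the automorphisms when the factors are fields. We know of no earlier extension of \eqref{eq:AT} to larger factors with zero divisors.

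Say that a finite-dimensional algebra is \textbf{almost reduced} if it is a direct product of division algebras and of at most one copy of $\F[t]/(t^2)$. Every $2$-dimensional algebra is almost reduced. Our main result gives the exact range of validity of \eqref{eq:AT}.

\begin{theo}[General Automorphisms Theorem]\label{theo:main}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Aut(\Pi)=\Inn(\Pi)\cdot\BAut(\Pi)$;
\item $\Aut(\Pi)=\Inn(\Pi)\rtimes\BAut(\Pi)$;
\item $n=2$, and both $\calA_1$ and $\calA_2$ are almost reduced.
\end{enumerate}
\end{theo}

By the Chinese remainder theorem, this settles the case of two relations of arbitrary degree.

\begin{cor}
Let $p,q\in\F[t]$ have degree at least $2$. Then \eqref{eq:AT} holds for $\F\langle a,b\rangle/(p(a),q(b))$ if and only if each of $p$ and $q$ is square-free or is the product of a square-free polynomial with a polynomial of degree $1$.
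\end{cor}

For example, \eqref{eq:AT} holds for the group algebra of $\mathrm{PSL}_2(\mathbb Z)\simeq\mathbb Z/2*\mathbb Z/3$ exactly when the characteristic of $\F$ is not $3$. Theorem \ref{theo:main} needs no separability assumption. Its condition is not preserved by extension of scalars: it holds for two copies of the real quaternions and fails for two copies of $\mathrm M_2(\mathbb C)$.

The theorem comes from three more precise results. For a nontrivial finite-dimensional subalgebra $\calC$ of $\Pi$, a \textbf{$\calC$-transvection} is an element
$$1+xzy,\qquad\text{where } x,y\in\calC,\quad yx=0,\quad z\in\Pi.$$
It has inverse $1-xzy$. Extending the terminology of \cite{dSP}, we define the \textbf{semi-basic subgroup} $\SB(\calC)$ as the subgroup of $\Pi^\times$ generated by $\calC^\times$ and the $\calC$-transvections. Clearly
$$\forall\Phi\in\Aut(\Pi),\quad \Phi(\SB(\calC))=\SB(\Phi(\calC)).$$
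Call an automorphism \textbf{semi-basic} if it permutes $\SB(\calA_1),\dots,\SB(\calA_n)$. These automorphisms form a group $\SBAut(\Pi)$ that includes $\BAut(\Pi)$. With this group, \eqref{eq:AT} has a version for every pair of factors.

\begin{theo}[Splitting Theorem]\label{theo:split}
If $n=2$ then $\Aut(\Pi)=\Inn(\Pi)\rtimes\SBAut(\Pi)$.
\end{theo}

For two factors, Proposition \ref{prop:test} gives a simple test for being semi-basic.

\begin{theo}[Semi-Basic Automorphisms Theorem]\label{theo:semibasic}
Let $n\geq2$. If all the $\calA_i$ are almost reduced, then $\SBAut(\Pi)=\BAut(\Pi)$. Otherwise $\SBAut(\Pi)$ has a subgroup that is isomorphic to $(\F[t],+)$ and meets $\BAut(\Pi)$ trivially.
\end{theo}

A \textbf{partial conjugation} is an automorphism that acts on one basic subalgebra $\calA_i$ as the conjugation by a unit of another basic subalgebra, and as the identity on every $\calA_j$ with $j\neq i$. These are the counterparts of the generators of Fouxe-Rabinovitch \cite{FR} for free products of groups.

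\begin{theo}[Partial Conjugations Theorem]\label{theo:partial}
Let $n\geq3$. Then $\Aut(\Pi)\neq\Inn(\Pi)\cdot\BAut(\Pi)$. The inner automorphisms, the basic automorphisms and the partial conjugations generate $\Aut(\Pi)$ if and only if all the $\calA_i$ are division algebras.
\end{theo}

We leave two questions open. We do not give generators of $\Aut(\Pi)$ when $n\geq3$ and some factor has zero divisors, and we do not compute $\SBAut(\Pi)$ for all the pairs that fail condition (iii). Our last result shows what the second task involves. Denote by $\Aut_0(\F\langle x_1,\dots,x_r\rangle)$ the group of automorphisms of the free algebra that preserve the ideal $(x_1,\dots,x_r)$. Every automorphism of the free algebra is the composite of such an automorphism with a translation.

\begin{theo}\label{theo:free}
Let $n=2$, $\calA_1=\F[t_1,\dots,t_r]/(t_1,\dots,t_r)^2$ with $r\geq2$, and $\calA_2=\F[t]/(t^2)$. Then
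$$\Aut(\Pi)/\Inn(\Pi)\simeq\Aut_0(\F\langle x_1,\dots,x_r\rangle)\times\F^\times.$$
\end{theo}

Already for $r=3$ in characteristic $0$, the first group on the right contains wild automorphisms \cite{Umirbaev}.

\subsection{Strategy and structure of the article}

The proofs use only the normal forms in free products of algebras and of groups, and the elementary structure theory of finite-dimensional algebras. In particular they give a new proof of \eqref{eq:AT} for free Hamilton algebras.

In Section \ref{section:basics}, we show that the longest words of the elements of a finite-dimensional subalgebra all begin and end in the same factor. Section \ref{section:units} recovers the theorem of Bergman and Gerasimov in the form we need. In Section \ref{section:auto1}, we let the automorphisms act on the group of units and obtain Theorems \ref{theo:split} and \ref{theo:partial}. Section \ref{section:auto2} contains the main new step, which is a comparison of two free decompositions of $\Pi$ through the relations of a finite-dimensional module. It yields Theorems \ref{theo:semibasic}, \ref{theo:main} and \ref{theo:free}.

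\section{Basics on free products}\label{section:basics}

\subsection{Words and degrees}

Extend $1$ to a basis of each $\calA_i$, and call the added vectors the \textbf{letters of colour $i$}. A \textbf{word} is a finite, possibly empty, sequence of letters in which neighbours have different colours. The words form a basis of $\Pi$ \cite{Cohn1}. We write $|w|$ for the length of $w$. The product of two words $v$ and $w$ is their concatenation if the latter is a word. Otherwise it is a linear combination of words of length less than $|v|+|w|$.

The \textbf{degree} of $x\in\Pi\setminus\{0\}$ is the greatest length of a word that occurs in $x$, and the words of that length that occur in $x$ are its \textbf{top words}. We set $\deg 0=-\infty$. For $x\notin\F$, we denote by $\first(x)$ and $\last(x)$ the sets of colours of the first and of the last letters of its top words.

\begin{lemma}\label{lemma:top}
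Let $x,y\in\Pi\setminus\F$.
\begin{enumerate}[(a)]
\item If $\deg(xy)<\deg x+\deg y$, then $\last(x)=\first(y)$ and this set is a singleton.
\item If $\last(x)\cap\first(y)=\emptyset$, then $\deg(xy)=\deg x+\deg y$, $\first(xy)=\first(x)$ and $\last(xy)=\last(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word of length $\deg x+\deg y$ splits uniquely as $vw$ with $|v|=\deg x$. Its coefficient in $xy$ is the product of the coefficients of $v$ in $x$ and of $w$ in $y$. Both points follow.
\end{proof}

Let $W_i$ be the set of words that do not begin with colour $i$, and $W'_i$ the set of those that do not end with colour $i$. Both contain the empty word. Then $\Pi$ is a free left $\calA_i$-module with basis $W_i$, and a free right $\calA_i$-module with basis $W'_i$. If $T_i$ is the span of the nonempty words of $W_i\cap W'_i$, multiplication gives an isomorphism of $\calA_i$-bimodules
\begin{equation}\label{eq:bimodule}
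\calA_i\oplus(\calA_i\otimes T_i\otimes\calA_i)\simeq\Pi.
\end{equation}

A \textbf{decomposition} of $\Pi$ is a family $(\calC_1,\dots,\calC_n)$ of nontrivial finite-dimensional subalgebras of which $\Pi$ is the free product. Whatever we prove for $(\calA_1,\dots,\calA_n)$ holds for any decomposition, with its own words. Unless stated otherwise, words and degrees refer to $(\calA_1,\dots,\calA_n)$.

\subsection{The colour of a finite-dimensional subalgebra}

\begin{lemma}\label{lemma:colour}
Let $\calC$ be a nontrivial finite-dimensional subalgebra of $\Pi$. There is a colour $\col(\calC)$ such that $\first(x)=\last(x)=\{\col(\calC)\}$ for all $x\in\calC\setminus\F$.
\end{lemma}

\begin{proof}
Choose $c\in\calC$ of greatest degree. For $x\in\calC\setminus\F$, both $xc$ and $cx$ have degree less than $\deg x+\deg c$. By Lemma \ref{lemma:top}, the sets $\last(x)=\first(c)$ and $\first(x)=\last(c)$ are singletons. The case $x=c$ shows that they are equal.
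\end{proof}

Of course $\col(\calA_i)=i$.

\section{Units in a free product}\label{section:units}

\subsection{Semi-basic subgroups}

\begin{lemma}\label{lemma:SB}
Let $\calC$ be a nontrivial finite-dimensional subalgebra of $\Pi$, and let $\gamma\in\SB(\calC)$.
\begin{enumerate}[(a)]
\item One has $\col(\gamma\calC\gamma^{-1})=\col(\calC)$.
\item If $\gamma\notin\F$ then $\first(\gamma)=\last(\gamma)=\{\col(\calC)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) is obvious if $\gamma\in\calC^\times$. Let $\gamma=1+xzy\neq1$ be a $\calC$-transvection. Then $x$ and $y$ are nonscalar and $y\gamma=y$, so $y\,(\gamma x\gamma^{-1})=0$. Lemma \ref{lemma:top} gives $\last(y)=\first(\gamma x\gamma^{-1})$, which is (a).

In general, $\gamma$ is a product $\gamma_1\cdots\gamma_m$ of generators of these two kinds. Set $\delta:=\gamma_1\cdots\gamma_{m-1}$ and $\calC':=\delta\calC\delta^{-1}$. Then $\delta\gamma_m\delta^{-1}$ is a unit of $\calC'$ or a $\calC'$-transvection, and it conjugates $\calC'$ to $\gamma\calC\gamma^{-1}$. Hence (a) follows by induction on $m$.

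Now let $\gamma\notin\F$. Since $\gamma\gamma^{-1}=1$, we have $\last(\gamma)=\first(\gamma^{-1})=\{j\}$ for some $j$. Suppose that $j\neq\col(\calC)$. Choose $c\in\calC\setminus\F$ and set $c_m:=\gamma^{-m}c\gamma^m$ for $m\geq0$. By (a), $\first(c_m)=\last(c_m)=\{\col(\calC)\}$. Applying Lemma \ref{lemma:top}(b) to $c_m=\gamma c_{m+1}\gamma^{-1}$ gives $\deg c_m>\deg c_{m+1}$ for all $m$, which is impossible. Hence $j=\col(\calC)$. The same argument for $\gamma^{-1}$ determines $\first(\gamma)$.
\end{proof}

\subsection{The structure of the group of units}

Set
$$G:=\Pi^\times/\F^\times\quad\text{and}\quad G_i:=\SB(\calA_i)/\F^\times.$$
A product of nontrivial elements of the $G_i$ is \textbf{reduced} if neighbouring factors are taken from subgroups with different indices. The free product structure below is due to Bergman \cite{Bergman} and Gerasimov \cite{Gerasimov}, in greater generality. We include a proof for completeness. Its leading word reduction is the method of Cohn and Bergman.

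\begin{theo}\label{theo:units}
The groups $G_i$ are nontrivial and $G=G_1*\cdots*G_n$. If the class of a unit $\gamma$ is a reduced product that begins in $G_i$ and ends in $G_j$, then $\first(\gamma)=\{i\}$ and $\last(\gamma)=\{j\}$.
\end{theo}

\begin{proof}
If $\calA_i$ is a division algebra, it has a nonscalar unit. Otherwise it contains nonzero $x,y$ with $yx=0$, and $1+xby$ has degree $3$ for any letter $b$ of another colour. So $G_i\neq\{1\}$. By Lemmas \ref{lemma:SB}(b) and \ref{lemma:top}(b), a nonempty reduced product is nontrivial and has the stated first and last colours. It remains to prove that the subgroup $H$ generated by the $\SB(\calA_i)$ is $\Pi^\times$.

Order the letters totally. Order the words by length, and then lexicographically from the right. The \textbf{leading word} of $x\neq0$ is the greatest word that occurs in it. We will use the following immediate property:
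\begin{itemize}
\item[(L)] If the leading word $m$ of $x$ begins with colour $i$, and $v\in W'_i$, then $vx$ has leading word $vm$.
\end{itemize}

Suppose that some coset $H\gamma_0$ differs from $H$. The least degree $d$ of its elements is positive. An element $\gamma$ of degree $d$ in it satisfies $\first(\gamma)=\{i\}$ for some $i$, by Lemma \ref{lemma:top}(a). Fix this $i$. Then the set $\Gamma$ of the elements of $H\gamma_0$ of the form
$$\gamma=\sum_{w\in W_i,\ |w|\leq d-1}a_w\,w\qquad(a_w\in\calA_i)$$
is nonempty. Each of them has degree exactly $d$, so it has a nonscalar coefficient $a_w$ with $|w|=d-1$.

The support of such an element is $\{w:a_w\neq0\}$. Of two distinct supports, the greater is by definition the one that contains the greatest word of their symmetric difference. Choose $\gamma\in\Gamma$ with least support, and let $w_0$ be the greatest word in this support. Thus $|w_0|=d-1$.

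\medskip
\noindent\textbf{Step 1: $a_{w_0}$ is not invertible.}\\
Otherwise, multiplying on the left by its inverse, we may assume that $a_{w_0}=1$. Write $\gamma^{-1}=\sum_{v\in W'_i}v\,b_v$ with $b_v\in\calA_i$, and take $v_0$ of greatest length with $b_{v_0}\neq0$. In
$$1=\sum_{v,w}v\,(b_va_w)\,w,$$
a word $v_0\alpha w$, with $\alpha$ a letter of colour $i$ and $|w|=d-1$, can only come from the term indexed by $(v_0,w)$. Hence $b_{v_0}a_w\in\F$ whenever $|w|=d-1$. Taking $w=w_0$ gives $b_{v_0}\in\F^\times$. So all these $a_w$ are scalar, a contradiction.

\medskip
\noindent\textbf{Step 2: The leading words in $\calA_i\gamma$.}\\
Let $c\in\calA_i\setminus\{0\}$. Since $c\gamma\neq0$, there is a greatest word $w(c)$ such that $c\,a_{w(c)}\neq0$. If this coefficient were scalar, both $c$ and $a_{w(c)}$ would be invertible, as $\calA_i$ is finite-dimensional. We would then have $w(c)=w_0$, against Step 1. Hence the leading word of $c\gamma$ is $\alpha\,w(c)$ for a letter $\alpha$ of colour $i$.

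\medskip
\noindent\textbf{Step 3: Decreasing the support.}\\
By Gaussian elimination, $\calA_i$ has a basis $(c_p)_p$ such that the leading words $m_p$ of the $c_p\gamma$ are distinct. The products $vc_p$, with $v\in W'_i$, span $\Pi$. So $1=\gamma^{-1}\gamma$ is a linear combination of the $vc_p\gamma$. By (L), these have the nonempty leading words $vm_p$, and therefore two of those words coincide. It follows that some $m_q$ is a proper final segment of some $m_p$.

Set $w:=w(c_p)$. Then $a_w\neq0$ and $w=um_q$ for some $u\in W'_i$. Since $w(c_q)$ is shorter than $w$, we have $c_qa_w=0$. By (L), the leading word of $uc_q\gamma$ is $w$, with some coefficient $\mu\neq0$. Multiply $\gamma$ by an $\calA_i$-transvection:
$$\gamma':=(1-\mu^{-1}a_w\,u\,c_q)\,\gamma=\gamma-\mu^{-1}a_w\,(uc_q\gamma).$$
Every word less than $w$ lies in $\calA_iw'$ for some $w'\in W_i$ with $w'<w$. Hence $\gamma'$ has the same coefficients as $\gamma$ on the words of $W_i$ greater than $w$, and coefficient $0$ on $w$. So $\gamma'$ belongs to $\Gamma$ and has a smaller support than $\gamma$, a contradiction.
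\end{proof}

\section{Automorphisms of a free product (part 1): The action on the units}\label{section:auto1}

\subsection{The images of the semi-basic subgroups}

Every automorphism of $\Pi$ acts on $G$. We will use a standard consequence of the uniqueness of reduced products in a free product of groups:
\begin{equation}\label{eq:malnormal}
gG_ig^{-1}\cap G_j\neq\{1\}\quad\Longrightarrow\quad i=j\ \text{ and }\ g\in G_i.
\end{equation}
If the conjugation by $g\in G$ permutes the $G_i$, this gives $g\in G_1\cap G_2=\{1\}$. Hence
\begin{equation}\label{eq:unique}
\Inn(\Pi)\cap\SBAut(\Pi)=\{\id\}.
\end{equation}

The next result plays the part that the Kurosh subgroup theorem plays for free products of groups.

\begin{prop}\label{prop:kurosh}
Let $\Phi\in\Aut(\Pi)$. There is a permutation $\sigma$ such that $\Phi(G_i)$ is conjugate to $G_{\sigma(i)}$ for all $i$.
\end{prop}

\begin{proof}
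Set $H:=\Phi(G_i)$. Every conjugate of $H$ has the form $\SB(\calC)/\F^\times$. By Lemma \ref{lemma:SB}(b) and Theorem \ref{theo:units}, every conjugate of $H$ thus has the following property:
\begin{itemize}
\item[(P)] There is an index $j$ such that all its nontrivial elements are reduced products that begin and end in $G_j$.
\end{itemize}
Choose $h\in H\setminus\{1\}$. After conjugating $H$, we may assume that $h$ has the least length in its conjugacy class. A reduced product of length greater than $1$ that begins and ends in $G_j$ can be shortened by conjugation. So (P) gives $h\in G_j$ for some $j$.

Suppose that $H$ contains a reduced product $g_1\cdots g_m$ with $m>1$. Then $g_1,g_m\in G_j$ and $m\geq3$. The group $g_1^{-1}Hg_1$ contains the nontrivial element $g_1^{-1}hg_1$ of $G_j$. It also contains $g_2\cdots g_{m-1}(g_mg_1)$, whose reduced form begins with $g_2\notin G_j$. This contradicts (P), so $H\subseteq G_j$.

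We have shown that $\Phi(G_i)\subseteq gG_jg^{-1}$ for some $g$ and $j$. By the same result for $\Phi^{-1}$, there are $g'$ and $l$ such that
$$G_i\subseteq\Phi^{-1}(gG_jg^{-1})\subseteq g'G_l\,g'^{-1}.$$
By \eqref{eq:malnormal}, these inclusions are equalities. Finally, distinct indices $i$ give distinct indices $j$, because the $G_i$ are pairwise nonconjugate.
\end{proof}

\subsection{A lemma on free products of groups}

Given subgroups $H_1,\dots,H_n$ of $G$, a \textbf{move} replaces one $H_i$ with $hH_ih^{-1}$, where $h\in H_j$ and $j\neq i$. Moves do not change the subgroup generated by the family. The following reduction is classical and goes back to \cite{FR}.

\begin{lemma}\label{lemma:moves}
Assume that the subgroups $H_i=g_iG_ig_i^{-1}$ generate $G$. Then finitely many moves transform $(H_1,\dots,H_n)$ into $(G_1,\dots,G_n)$.
\end{lemma}

\begin{proof}
Take each $g_i$ as a reduced product that does not end in $G_i$, and argue by induction on the sum of their lengths. Suppose that for some $i\neq j$ the reduced form of $g_i$ is a concatenation $g_j\,x\,g'$ with $x\in G_j\setminus\{1\}$. The move by $g_jx^{-1}g_j^{-1}$ replaces $g_i$ with the shorter element $g_jg'$, and the induction hypothesis applies.

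Suppose that this never happens, and let $i\neq j$. If $g_j$ is an initial segment of $g_i$, then $g_j^{-1}g_i$ does not begin in $G_j$, by our assumption. Otherwise it begins in the subgroup in which $g_j$ ends, which is not $G_j$ either. By inverting and exchanging $i$ and $j$, we see that $g_j^{-1}g_i$ does not end in $G_i$.

Every nontrivial element of $G$ can be written as
$$g_{i_1}\,x_1\,(g_{i_1}^{-1}g_{i_2})\,x_2\cdots(g_{i_{m-1}}^{-1}g_{i_m})\,x_m\,g_{i_m}^{-1},$$
with $m\geq1$, $x_k\in G_{i_k}\setminus\{1\}$ and $i_k\neq i_{k+1}$. By the above, reducing each bracket gives a reduced product. For a nontrivial element of $G_i$, this forces $m=1$, $i_1=i$ and $g_i=1$. So all the $g_i$ equal $1$.
\end{proof}

\subsection{The case of two factors}

\begin{proof}[Proof of the Splitting Theorem]
Let $\Phi\in\Aut(\Pi)$. By Proposition \ref{prop:kurosh}, Lemma \ref{lemma:moves} applies to $\Phi(G_1)$ and $\Phi(G_2)$, taken in a suitable order. For $n=2$, a move is a simultaneous conjugation of both subgroups, since $h\in H_j$ normalizes $H_j$. So the composite of $\Phi$ with some inner automorphism is semi-basic. We conclude by \eqref{eq:unique}.
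\end{proof}

By Lemma \ref{lemma:colour}, the following test only requires the image of one nonscalar element of each factor.

\begin{prop}\label{prop:test}
Let $n=2$. An automorphism $\Phi$ is semi-basic if and only if $\col(\Phi(\calA_1))\neq\col(\Phi(\calA_2))$.
\end{prop}

\begin{proof}
The direct implication follows from Lemma \ref{lemma:SB}(b). If $\Phi$ is not semi-basic, then $\{\Phi(G_1),\Phi(G_2)\}=\{gG_1g^{-1},gG_2g^{-1}\}$ for some $g\neq1$. Say that $g$ begins in $G_j$. Then all the nontrivial elements of these two subgroups begin in $G_j$. By Theorem \ref{theo:units} and Lemma \ref{lemma:SB}(b), both colours equal $j$.
\end{proof}

\subsection{The case of three factors or more}

\begin{proof}[Proof of the Partial Conjugations Theorem]
Assume first that all the $\calA_i$ are division algebras, so that $\SB(\calA_i)=\calA_i^\times$. Let $\Phi\in\Aut(\Pi)$. Each move on the family $(\Phi(G_i))_i$ is obtained by composing $\Phi$ on the right with a partial conjugation. By Proposition \ref{prop:kurosh} and Lemma \ref{lemma:moves}, finitely many such operations give an automorphism that permutes the groups $\calA_i^\times$. That automorphism is basic. This proves the ``if'' part.

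For the other assertions, we number the factors so that $\calA_1$ is not a division algebra, if possible. In that case we set $\gamma:=1+xby$, where $x,y\in\calA_1\setminus\{0\}$ satisfy $yx=0$ and $b$ is a letter of colour $3$. Otherwise we take $\gamma\in\calA_1\setminus\F$. The class $g$ of $\gamma$ belongs to $G_1\setminus\{1\}$. Let $\Theta$ be the endomorphism that conjugates $\calA_2$ by $\gamma$ and is the identity on the other factors. It fixes $\gamma$, so the same construction with $\gamma^{-1}$ gives its inverse.

Suppose that $\Theta$ is an automorphism $\Psi$ followed by the conjugation by a unit of class $u$, and that $\Psi(G_j)=m_jG_{\sigma(j)}m_j^{-1}$ for all $j$. We have $\Theta(G_2)=gG_2g^{-1}$ and $\Theta(G_3)=G_3$. By \eqref{eq:malnormal}, $g^{-1}um_2\in G_2$ and $um_3\in G_3$. Applying the retraction $\pi:G\to G_1$ that is trivial on the other factors, we get
\begin{equation}\label{eq:retraction}
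g=\pi(m_3^{-1}m_2).
\end{equation}
If $\Psi$ were basic we could take $m_2=m_3=1$, which would give $g=1$. Hence $\Theta\notin\Inn(\Pi)\cdot\BAut(\Pi)$.

Suppose now that $\Theta$ belongs to the group generated by the three kinds of automorphisms in the statement. Since $\Inn(\Pi)$ is normal, we can take for $\Psi$ a product of basic automorphisms and partial conjugations. These preserve the subgroup $M$ of $G$ generated by the classes of the basic units, so by induction we can take all the $m_j$ in $M$. Then \eqref{eq:retraction} gives $g\in\pi(M)=\calA_1^\times/\F^\times$. As $1+xby$ has degree $3$, this is possible only if all the factors are division algebras.
\end{proof}

\section{Automorphisms of a free product (part 2): Analyzing the semi-basic automorphisms}\label{section:auto2}

We write $J(\calC)$ for the radical of a finite-dimensional algebra $\calC$. Recall that $\calC$ is local if $\calC/J(\calC)$ is a division algebra. An almost reduced algebra is a direct product of local algebras.

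\subsection{The relations of a module}

Let $N$ be a left $\Pi$-module. Every element of $\Pi\otimes N$ can be written uniquely as $x=\sum_w w\otimes x_w$, where $w$ ranges over the words. Its degree and top words are defined as before. For a subalgebra $\calC$, let $K(\calC)$ be the kernel of the projection
$$\Pi\otimes N\longrightarrow\Pi\otimes_\calC N.$$
It is spanned by the elements $zc\otimes y-z\otimes cy$, with $z\in\Pi$, $c\in\calC$ and $y\in N$. These kernels underlie the Mayer--Vietoris presentations of Dicks \cite{Dicks}. We need to control their top words.

\begin{lemma}\label{lemma:key}
Let $\calC$ be a nontrivial finite-dimensional subalgebra of $\Pi$ that is a direct product of local algebras. Assume that a maximal two-sided ideal $\mathfrak m$ of $\calC$ annihilates $N$. Then every top word of a nonzero element of $K(\calC)$ is nonempty and ends with the colour $\col(\calC)$.
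\end{lemma}

\begin{proof}
The quotient $D:=\calC/\mathfrak m$ is a division algebra. The left ideal $S:=\{s\in\calC:\mathfrak ms=0\}$ is nonzero, since it is the left socle of the local factor that corresponds to $\mathfrak m$. As $\calC\neq\F$, it is not included in $\F$. Choose $s\in S$ of greatest degree, and a top word $v'$ of $s$. By Lemma \ref{lemma:colour}, $v'$ begins with the colour $\col(\calC)$.

Let $x=\sum_w w\otimes x_w\in K(\calC)$ have a top word $v$ that is empty or ends with another colour. Then $vv'$ is a word. Both $N$ and $S$ are left vector spaces over $D$, and $x_v\neq0$. Hence there is a $\calC$-linear map $\xi:N\to S$ with $\xi(x_v)=s$. The linear map $z\otimes y\mapsto z\,\xi(y)$ vanishes on $K(\calC)$, so
$$\sum_w w\,\xi(x_w)=0.$$
In each nonzero term, $|w|\leq|v|$ and $\deg\xi(x_w)\leq|v'|$. So the coefficient of $vv'$ in this sum is the coefficient of $v'$ in $s$. It is nonzero, a contradiction.
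\end{proof}

\begin{prop}\label{prop:compare}
Let $(\calC_1,\dots,\calC_n)$ be a decomposition of $\Pi$. Assume that each $\calC_j$ is a direct product of local algebras and that $\col(\calC_j)=j$. Then, for all $i$,
$$\calA_i\subseteq\calC_i+J(\calC_i)\,\Pi\,J(\calC_i).$$
\end{prop}

\begin{proof}
Choose a maximal two-sided ideal $\mathfrak m_j$ in each $\calC_j$. The projections $\calC_j\to\calC_j/\mathfrak m_j$ define a homomorphism of algebras
$$\pi:\Pi\longrightarrow N:=(\calC_1/\mathfrak m_1)\otimes\cdots\otimes(\calC_n/\mathfrak m_n),$$
whose restriction to $\calC_j$ has kernel $\mathfrak m_j$. This makes $N$ a left $\Pi$-module, and Lemma \ref{lemma:key} applies to each $\calC_j$.

Let $a\in\calA_i$ and set $x:=a\otimes1-1\otimes\pi(a)$. Modulo $\sum_jK(\calC_j)$, any element of any $\calC_j$ can be moved across the tensor sign. Since the $\calC_j$ generate $\Pi$, we can write
$$x=x_1+\cdots+x_n\quad\text{with }x_j\in K(\calC_j).$$
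We claim that $x\in K(\calC_i)$. We may assume that $x\neq0$. Let $d$ be the greatest degree of the $x_j$. By Lemma \ref{lemma:key}, each nonzero $x_j$ has positive degree, and its top words end with colour $j$. So if $\deg x_j=d$, the top words of $x_j$ occur in no other $x_l$, and hence they occur in $x$. But the only nonempty words in $x$ are letters of colour $i$. Thus $d=1$, every nonzero $x_j$ has degree $d$, and $x_j=0$ for $j\neq i$. The claim is proved.

Now use \eqref{eq:bimodule} for the decomposition $(\calC_1,\dots,\calC_n)$. It gives identifications
$$\Pi=\calC_i\oplus(\calC_i\otimes T\otimes\calC_i)\quad\text{and}\quad\Pi\otimes_{\calC_i}N=N\oplus(\calC_i\otimes T\otimes N),$$
where $T$ does not depend on the ideals $\mathfrak m_j$. Write $a=c+z$ according to the first one. The claim shows that $a\otimes1$ lies in the summand $N$ of the second one. Hence $(\id\otimes\id\otimes\pi)(z)=0$, that is, $z\in\calC_i\otimes T\otimes\mathfrak m_i$. Since $\mathfrak m_i$ was arbitrary, $z\in\calC_i\otimes T\otimes J(\calC_i)$.

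The assumptions are preserved by passing to the opposite algebras, so also $z\in J(\calC_i)\otimes T\otimes\calC_i$. Therefore $z\in J(\calC_i)\otimes T\otimes J(\calC_i)$.
\end{proof}

Suppose that all the $\calA_i$ are direct products of local algebras, and let $\Phi\in\SBAut(\Pi)$. Number the images of the basic subalgebras as $\calC_1,\dots,\calC_n$, so that $\SB(\calC_i)=\SB(\calA_i)$. By Lemma \ref{lemma:SB}(b), $\calC_i$ has colour $i$. Likewise $\calA_i$ has colour $i$ with respect to the decomposition $(\calC_1,\dots,\calC_n)$. So Proposition \ref{prop:compare} applies in both directions:
\begin{equation}\label{eq:both}
\calA_i\subseteq\calC_i+J(\calC_i)\,\Pi\,J(\calC_i)\quad\text{and}\quad\calC_i\subseteq\calA_i+J(\calA_i)\,\Pi\,J(\calA_i).
\end{equation}
If all the radicals vanish, this already shows that $\Phi$ is basic.

\subsection{The almost reduced case}

\begin{lemma}\label{lemma:line}
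Let $\eta\in\Pi\setminus\F$ satisfy $\last(\eta)=\{i\}$ and $\eta\calA_i\subseteq\F\eta$. Then $\eta\Pi\cap\calA_i\subseteq\F\eta$.
\end{lemma}

\begin{proof}
Since $\Pi=\sum_{w\in W_i}\calA_iw$, every element of $\eta\Pi$ has the form $\eta y$ with $y$ in the span of $W_i$. If $y\notin\F$ then $\deg(\eta y)\geq2$ by Lemma \ref{lemma:top}(b), so $\eta y\notin\calA_i$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{theo:semibasic}]
Assume that all the factors are almost reduced, and let $\Phi\in\SBAut(\Pi)$. With the notation of \eqref{eq:both}, fix $i$ and set $\calA:=\calA_i$ and $\calC:=\calC_i$. The two decompositions play symmetric roles, so it suffices to prove that $\calC\subseteq\calA$.

This is immediate if $J(\calA)=0$. Otherwise $J(\calA)=\F\varepsilon$ with $\varepsilon\neq0$, and there is a homomorphism $\chi:\calA\to\F$ such that $a\varepsilon=\varepsilon a=\chi(a)\varepsilon$ for all $a\in\calA$. If $J(\calC)$ were zero, \eqref{eq:both} would put $\varepsilon$ in a product of division algebras. So $J(\calC)=\F\eta$ with $\eta\neq0$.

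Set $I:=\F\varepsilon+\varepsilon\Pi\varepsilon$. Then $I^2=0$, and $az=za=\chi(a)z$ for all $a\in\calA$ and $z\in I$. Thus $\calA+I$ is a subalgebra, and it includes $\calC$. Its quotient by the ideal $I$ is a quotient of $\calA/J(\calA)$, and so it has no nonzero nilpotent element. Hence $\eta\in I$, and in particular $\eta\calA\subseteq\F\eta$. Symmetrically,
$$\varepsilon\in\F\eta+\eta\Pi\eta\subseteq\eta\Pi.$$
Since $\last(\eta)=\{\col(\calC)\}=\{i\}$, Lemma \ref{lemma:line} gives $\F\eta=\F\varepsilon$.

Let $f$ be the central idempotent of $\calC$ such that $\calC f=\F f+\F\eta$. Write $f=e+z$ with $e\in\calA$ and $z\in I$. From $f\varepsilon=\varepsilon$ we get $\chi(e)=1$. Then $f^2=f$ reads $e^2+2z=e+z$, so $z\in\calA$. Hence $f\in\calA$, and $\chi(f)=1$. It follows that $I(1-f)=0$, so $\calC(1-f)\subseteq\calA(1-f)$. Therefore
$$\calC=\F f+\F\eta+\calC(1-f)\subseteq\calA,$$
as required.
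\end{proof}

\subsection{Counterexamples in all the other cases}

\begin{lemma}\label{lemma:dichotomy}
Let $\calA$ be a finite-dimensional algebra that is not almost reduced. Then there is a nonzero $a\in\calA$ with $a^2=0$ for which one of the following holds:
\begin{enumerate}[(1)]
\item There is $x\in\calA$ such that $xa\otimes a\neq a\otimes ax$.
\item There are a homomorphism $\chi:\calA\to\F$ and a nonzero linear form $\partial$ on $\calA$ such that $\partial(a)=0$ and, for all $x,y\in\calA$,
$$xa=ax=\chi(x)a\quad\text{and}\quad\partial(xy)=\chi(x)\partial(y)+\partial(x)\chi(y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (1) never holds. Then every $a$ with $a^2=0$ satisfies $xa=ax\in\F a$ for all $x\in\calA$. For an idempotent $e$, the elements $ex(1-e)$ and $(1-e)xe$ have square zero. So they commute with $e$, and hence vanish. Thus all the idempotents are central, and $\calA$ is a direct product of local algebras.

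If two of these local factors contained nonzero elements $a$ and $a'$ of square zero, then $a+a'$ would have square zero without spanning an ideal. Since $\calA$ is not almost reduced, exactly one local factor has a nonzero radical $J$. Let $e$ be the unity of this factor, choose $a\in J\setminus\{0\}$ with $a^2=0$, and define $\chi$ by $xa=\chi(x)a$. Then $\chi$ is a homomorphism with $\chi(e)=1$, so $\calA e=\F e\oplus J$ and $Ja=0$.

If $J=J^2+\F a$, then $J^2=J^3$, whence $J^2=0$ and $J=\F a$. The algebra $\calA$ would then be almost reduced. So there is a nonzero linear form $\partial$ on $\calA$ that vanishes on $\calA(1-e)+\F e+J^2+\F a$. Expanding products in $\calA(1-e)\oplus\F e\oplus J$ shows that it satisfies (2).
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{theo:semibasic}]
Say that $\calA_1$ is not almost reduced, and take $a\in\calA_1$ as in Lemma \ref{lemma:dichotomy}. We may choose the letters so that $a$ is one of them. Let $b$ be a letter of colour $2$, and let $Z$ be the span of the words $a(ba)^m$ with $m\geq1$. Then $(Z,+)\simeq(\F[t],+)$, and $az=za=zz'=0$ for all $z,z'\in Z$.

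For $z\in Z$, let $\Psi_z$ be the endomorphism of $\Pi$ that is the identity on $\calA_2,\dots,\calA_n$ and is given on $\calA_1$ by
$$\Psi_z(x):=\begin{cases}(1+z)\,x\,(1-z)&\text{in case (1),}\\ x+\partial(x)\,z&\text{in case (2).}\end{cases}$$
The second formula defines a homomorphism because $xz=zx=\chi(x)z$ and $z^2=0$. In both cases $\Psi_z$ fixes $a$ and $b$, and hence every element of $Z$. It follows that $\Psi_z\circ\Psi_{z'}=\Psi_{z+z'}$. In particular $\Psi_z$ is an automorphism.

Clearly $\Psi_z(G_j)=G_j$ for $j\geq2$. The group $\Psi_z(G_1)$ shares the class of $1+a$ with $G_1$, so it equals $G_1$ by Proposition \ref{prop:kurosh} and \eqref{eq:malnormal}. Hence $\Psi_z$ is semi-basic.

It remains to prove that $\Psi_z(\calA_1)\not\subseteq\calA_1$ when $z\neq0$. This is obvious in case (2). In case (1), write $z=aua$ with $u\in T_1\setminus\{0\}$, and take $x$ as in the lemma. Then
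$$\Psi_z(x)-x=(a\,u\,ax-xa\,u\,a)-a\,u\,(axa)\,u\,a.$$
By \eqref{eq:bimodule} and the choice of $x$, the first bracket is a nonzero element of $\calA_1\otimes T_1\otimes\calA_1$. This settles the case $axa=0$. If $axa\neq0$, then $axa$ is nonscalar because $a$ annihilates it. The last term then has degree $2\deg u+3$, whereas the first bracket has degree at most $\deg u+2$. So again $\Psi_z(x)\notin\calA_1$.
\end{proof}

\subsection{Proof of the General Automorphisms Theorem}

By Theorems \ref{theo:split} and \ref{theo:semibasic}, (iii) implies (ii). Obviously (ii) implies (i). Assume (i). Then $n=2$ by Theorem \ref{theo:partial}. Write a semi-basic automorphism as a basic automorphism followed by an inner one. The inner one is then semi-basic, so it is the identity by \eqref{eq:unique}. Hence $\SBAut(\Pi)=\BAut(\Pi)$, and both factors are almost reduced by Theorem \ref{theo:semibasic}. \qed

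\subsection{Application: The automorphisms of free algebras}

We finish by proving Theorem \ref{theo:free}. Write $\calA_1=\F\oplus V$, where $V^2=0$ and $V$ has basis $(v_1,\dots,v_r)$, and write $\calA_2=\F\oplus\F\varepsilon$ with $\varepsilon^2=0$. We take $v_1,\dots,v_r,\varepsilon$ as letters. By the Splitting Theorem, it suffices to compute $\SBAut(\Pi)$.

Set $I_i:=J(\calA_i)+J(\calA_i)\,\Pi\,J(\calA_i)$. Then $I_i^2=0$, so $I_i$ is the set of nilpotent elements of the subalgebra $\F\oplus I_i$. The words $v_{j_1}\varepsilon v_{j_2}\cdots\varepsilon v_{j_m}$, with $m\geq1$, form a basis of $I_1$.

Let $\Phi\in\SBAut(\Pi)$, with $\calC_1,\calC_2$ as in \eqref{eq:both}. Then $J(\calC_i)\subseteq I_i$, and symmetrically $J(\calA_i)\subseteq J(\calC_i)\,\Pi$. Set $\eta:=\Phi(\varepsilon)$, and let $i$ be the index for which $\calC_i=\Phi(\calA_2)$. Since $\eta\in I_i$, Lemma \ref{lemma:line} applies and gives $J(\calA_i)\subseteq\F\eta$. As $r\geq2$, this forces $i=2$. Therefore
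\begin{equation}\label{eq:shape}
\Phi(\varepsilon)\in\F^\times\varepsilon\quad\text{and}\quad\Phi(V)\subseteq I_1.
\end{equation}

Let $E$ be the set of endomorphisms of $\Pi$ that fix $\varepsilon$ and map $V$ into $I_1$. They map $I_1$ into itself, so $E$ is a monoid. Its invertible elements are semi-basic by Proposition \ref{prop:test}. Conversely, by \eqref{eq:shape}, a semi-basic automorphism that fixes $\varepsilon$ belongs to $E$, and so does its inverse.

For $\mu\in\F^\times$, consider the basic automorphism that multiplies $\varepsilon$ by $\mu$ and $V$ by $\mu^{-1}$. It acts on $I_1$ as the scalar $\mu^{-1}$, so it commutes with $E$. With \eqref{eq:shape}, this gives
$$\SBAut(\Pi)\simeq E^\times\times\F^\times.$$

Finally, the monomials in the elements $x_j:=v_j\varepsilon$ are distinct words. So these elements generate a free algebra $\F\langle x_1,\dots,x_r\rangle$, and $z\mapsto z\varepsilon$ is a bijection from $I_1$ onto its ideal $(x_1,\dots,x_r)$. Since $I_1^2=0$, the images of $v_1,\dots,v_r$ under an element of $E$ can be chosen arbitrarily in $I_1$. Hence restriction is an isomorphism from $E$ onto the monoid of the endomorphisms of $\F\langle x_1,\dots,x_r\rangle$ that map this ideal into itself. Taking invertible elements gives $E^\times\simeq\Aut_0(\F\langle x_1,\dots,x_r\rangle)$, which proves Theorem \ref{theo:free}. \qed

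\end{document}
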